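\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\hg}{\mathfrak{h}} \nc{\mg}{\mathfrak{m}}
\nc{\ngo}{\mathfrak{n}} \nc{\pg}{\mathfrak{p}} \nc{\qg}{\mathfrak{q}} \nc{\lgo}{\mathfrak{l}}
\nc{\sog}{\mathfrak{so}} \nc{\sug}{\mathfrak{su}} \nc{\spg}{\mathfrak{sp}}
\nc{\SO}{\mathrm{SO}} \nc{\SU}{\mathrm{SU}} \nc{\Spe}{\mathrm{Sp}}
\nc{\Gg}{\mathrm{G}} \nc{\Fg}{\mathrm{F}} \nc{\Eg}{\mathrm{E}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\ZZ}{\mathbb{Z}}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}} \nc{\ep}{\varepsilon}
\nc{\kil}{\operatorname{B}} \nc{\cas}{\operatorname{C}} \nc{\Ricci}{\operatorname{Ric}}
\nc{\tr}{\operatorname{tr}} \nc{\rank}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
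\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Normal Einstein metrics]{Normal Einstein metrics on aligned and general compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=G/K$ be a compact homogeneous space, where $G$ is semisimple and not simple. We classify the normal Einstein metrics on $M$ when the Lie algebra of $K$ projects injectively into every simple factor. This includes all aligned spaces and corrects a theorem of Lauret and Will: two sporadic examples appear, of dimensions $19$ and $61$. With no hypothesis on $K$, we prove that a normal Einstein metric is unique up to scaling. We also show that the number of simply connected irreducible normal homogeneous Einstein manifolds of dimension at most $n$ is $n^{\Theta(n)}$.
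\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The simplest invariant metrics on a compact homogeneous space $M=G/K$ are the {\it normal} ones, those induced by bi-invariant metrics on $G$. If $\ggo=\ggo_1\oplus\dots\oplus\ggo_s$ is semisimple with $s$ simple ideals, they are given in terms of the Killing forms by
$$
g_b=(z_1,\dots,z_s):=z_1(-\kil_{\ggo_1})+\dots+z_s(-\kil_{\ggo_s}), \qquad z_1,\dots,z_s>0,
$$
and $(1,\dots,1)$ is the {\it standard} metric. Wang and Ziller \cite{WZ} classified the normal Einstein metrics for $s=1$. For $s\geq 2$, most of the literature concerns the standard metric (see \cite[Section 4.14]{NRS} and \cite{GL}). In \cite[Sections 1 and 4]{HHK}, Lauret and Will pose the problem of existence and uniqueness of normal Einstein metrics, and they ask whether there is any non-standard one outside the group manifolds $H\times K/\Delta K$.

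The same authors study this problem in \cite{LW} for {\it aligned} spaces, which have the maximal third Betti number $b_3(M)=s-1$ (see \cite{H3}, and \cite{Es2,S} for other Einstein metrics on them). On an aligned space, each projection $\pi_i:\ggo\to\ggo_i$ is injective on $\kg$, and the forms $\pi_i^*\kil_{\ggo_i}$ are all proportional on $\kg$. It is stated in \cite[Theorem 1.1]{LW} that the Ledger-Obata spaces are the only aligned spaces with a normal Einstein metric. Our first result shows that this statement has exceptions and finds all of them. It does not need the proportionality condition.

\begin{theorem}\label{main}
Let $M=G/K$, where $G$ is compact semisimple with $s\geq 2$ simple factors and $\dim K>0$. Assume that every $\pi_i$ is injective on $\kg$ (e.g., $M$ aligned). Then a normal metric $g_b$ is Einstein if and only if, up to covering and scaling, $(M,g_b)$ is one of the following:
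\begin{enumerate}[{\rm (i)}]
\item $K\times\dots\times K/\Delta K$, $K$ simple, with the standard metric.

\item $H\times K/\Delta K$ with $g_b=(1+2\kappa-2a,1)$, where $K\subsetneq H$ are simple, $\kil_\kg=a\kil_\hg|_\kg$, and the standard metric of $H/K$ is Einstein with constant $\unc+\tfrac{\kappa}{2}$.

\item $M^{19}=\SU(4)\times\Spe(2)/\Spe(1)^2$ with $g_b=(3,2)$.

\item $M^{61}=\SO(10)\times\Spe(4)/\Spe(2)^2$ with $g_b=(5,4)$.
\end{enumerate}
The projections of $\kg$ are the symmetric subalgebras $\sog(4)\subset\sug(4)$ and $\spg(1)^2\subset\spg(2)$ in {\rm (iii)}, and $\sog(5)^2\subset\sog(10)$ and $\spg(2)^2\subset\spg(4)$ in {\rm (iv)}.
\end{theorem}

All these spaces are aligned. The metrics in (ii) are known: they are left-invariant Einstein metrics on $H$ of the type found by Jensen \cite{J} and D'Atri and Ziller \cite{DZ} (see also \cite[p.\ 628]{WZ}). Parts (iii) and (iv) answer the above question from \cite{HHK}. They can be checked in a few lines from the curvature formulas in \cite{LW} (see Remark \ref{gap}).

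We next drop every assumption on $K$. In \S\ref{E-sec}, the Einstein condition is reduced to one condition for each simple factor of $G$ and one for each factor of $K$ (Proposition \ref{crit}). These equations have a monotonicity property which solves the uniqueness problem.

\begin{theorem}\label{uniq}
Any homogeneous space $G/K$ of a compact semisimple Lie group $G$ admits at most one normal Einstein metric up to scaling.
\end{theorem}

One would like a list as in Theorem \ref{main} in this generality. We do not obtain one, as we do not determine all the pairs $(\ggo,\kg)$ for which the equations are solvable. We do find the order of growth of such a list, which is far too large for finitely many classical series. Let $E(n)$ be the number of homothety classes of compact, simply connected, de Rham irreducible, normal homogeneous Einstein manifolds of dimension $\leq n$.

\begin{theorem}\label{count}
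There is a constant $C$ such that, as $n\to\infty$,
$$
n^{\left(\frac{5}{132}-o(1)\right)n}\leq E(n)\leq n^{Cn}.
$$
The lower bound holds even if one counts only the manifolds which are not homothetic to any standard homogeneous space.
\end{theorem}

The examples, constructed in \S\ref{graph-sec}, are quotients of $\SO(8)^{3k}\times\Spe(3)^{4k}$ by $\Spe(1)^{12k}$, one for each connected bipartite graph with degrees $4$ and $3$.

The proof of Theorem \ref{main} occupies \S\ref{level-sec} and \S\ref{al-sec}, and it does not use the classification in \cite{WZ}. The main observation is that the Einstein condition imposes on each pair $(\ggo_i,\pi_i(\kg))$ the equation which, by Adamovi\'c and Per\v se \cite{AP}, characterizes conformal embeddings of affine vertex algebras. The coset construction of Goddard, Kent and Olive \cite{GKO} then bounds the size of $\ggo_i$.

\section{Preliminaries}\label{preli}

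\subsection{Normal metrics}
Let $M=G/K$ be almost-effective, with $G$ compact, connected and semisimple. Whether a normal metric is Einstein depends only on the pair $(\ggo,\kg)$. As in \cite{LW}, we write
$$
\kg=\kg_0\oplus\kg_1\oplus\dots\oplus\kg_t, \qquad d_l:=\dim\kg_l, \qquad \ggo_i=\pi_i(\kg)\oplus\pg_i,
$$
where $\kg_0$ is the center, the other $\kg_l$'s are the simple ideals and the last sum is $\kil_{\ggo_i}$-orthogonal. We call $(\ggo_i,\pi_i(\kg))$ the $i$th {\it piece} of $M$, and set $S_l:=\{i:\pi_i(\kg_l)\neq 0\}$. For $l\geq 1$ and $i\in S_l$, the {\it Killing constant} $a_{il}\in(0,1]$ is defined by $\kil_{\pi_i(\kg_l)}=a_{il}\kil_{\ggo_i}|_{\pi_i(\kg_l)}$.

Let $\cas_{i,l}\geq 0$ be the Casimir operator of $\pi_i(\kg_l)$ on $\pg_i$ relative to $-\kil_{\ggo_i}$. Since $\ggo_i$ is simple, $\cas_{i,l}\neq 0$ whenever $\pg_i\neq 0$ and $i\in S_l$. We need two facts from \cite[Section 1]{WZ} (see also \cite[Section 3.1]{LW}). First,
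\begin{equation}\label{half}
\cas_{i,0}+\dots+\cas_{i,t}\leq\unm I.
\end{equation}
Second, if $\ggo=\kg\oplus\pg$ is $g_b$-orthogonal, then the Ricci operator of $g_b$ satisfies
\begin{equation}\label{ric}
4\Ricci(g_b)=2\cas_{\pg}+\operatorname{pr}_\pg\circ\beta|_\pg, \qquad \beta:=\tfrac{1}{z_1}I_{\ggo_1}+\dots+\tfrac{1}{z_s}I_{\ggo_s},
\end{equation}
where $\cas_\pg$ is the Casimir operator of $\kg$ on $\pg$ relative to $g_b|_\kg$. The Einstein constant of a normal Einstein metric is therefore positive, and we always scale it to be $\unc$.

\subsection{Casimir constants}
For $l\geq 1$, let $\Omega_l$ be the Casimir element of $\kg_l$ relative to its own form $-\kil_{\kg_l}$. Thus $\Omega_l=I$ on $\kg_l$ and $\cas_{i,l}=a_{il}\Omega_l|_{\pg_i}$. If $\kg_l$ lies in a simple algebra $\hg$ with Killing constant $a$ and Dynkin index $\iota$, then
\begin{equation}\label{trace}
\tr\Omega_l|_\hg=\frac{d_l}{a}, \qquad a=\frac{h^\vee(\kg_l)}{\iota\, h^\vee(\hg)}.
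\end{equation}
Here $h^\vee$ is the dual Coxeter number. It equals $N$, $N-2$, $N+1$ for $\sug(N)$, $\sog(N)$ ($N\geq5$), $\spg(N)$, and $4,9,12,18,30$ for $\Gg_2,\Fg_4,\Eg_6,\Eg_7,\Eg_8$.

Assume now that $\kg$ is semisimple. Then $\Omega:=\sum_l\Omega_l$ acts on each irreducible complex representation $V$ as a scalar $c(V)$. If $W$ is also irreducible and $N=\dim V$, the mean eigenvalues of $\Omega$ on $V\otimes W$, $\Lambda^2V$ and $S^2V$ are, respectively,
\begin{equation}\label{mean}
c(V)+c(W), \qquad 2c(V)\tfrac{N-2}{N-1}, \qquad 2c(V)\tfrac{N+2}{N+1}.
\end{equation}

\begin{lemma}\label{small}
If $0<c(V)\leq\tfrac58$, then only one simple ideal of $\kg$ acts nontrivially on $V$ and, up to automorphism, $V$ is one of the following:
\begin{enumerate}[{\small $\bullet$}]
\item the defining representation of $\sug(k)$ or $\spg(k)$, with $c(V)<\unm$;
\item the $7$-dimensional representation of $\Gg_2$, with $c(V)=\unm$;
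\item the vector representation of $\sog(k)$, $k\geq 6$, or the spin representation of $\sog(7)$, with $c(V)>\unm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $c$ on the fundamental representations of the classical algebras are
$$
\sug(k):\ \tfrac{j(k-j)(k+1)}{2k^2}, \qquad \spg(k):\ \tfrac{j(2k+2-j)}{4(k+1)}, \qquad \sog(k):\ \tfrac{j(k-j)}{2(k-2)} \ \mbox{ and }\ \tfrac{k(k-1)}{16(k-2)} \ \mbox{(spin)}.
$$
They are $\unm$ and $1$ for $\Gg_2$, and at least $\tfrac23$ for the other exceptional algebras. All these numbers are $\geq\tfrac38$ and $c$ is superadditive in the highest weight. So $V$ is a fundamental representation of one ideal, and the list follows.
\end{proof}

\section{The Einstein condition}\label{E-sec}

No assumption on $K$ is made in this section.

\subsection{The equations}
Given $g_b=(z_1,\dots,z_s)$, we set $\theta_{i0}:=1$ and
$$
w_l:=\sum_{j\in S_l}\frac{z_j}{a_{jl}}, \qquad \theta_{il}:=\frac{z_i}{a_{il}w_l}, \qquad l\geq 1,\quad i\in S_l.
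$$
Then $g_b|_{\kg_l}=w_l(-\kil_{\kg_l})$ and $\sum_{i\in S_l}\theta_{il}=1$ for $l\geq 1$. The $\theta_{il}$'s do not change when $g_b$ is scaled.

\begin{proposition}\label{crit}
$\Ricci(g_b)=\unc I$ if and only if the following conditions hold:
\begin{enumerate}
\item[{\rm (E0)}] $\kg_0=\pi_1(\kg_0)\oplus\dots\oplus\pi_s(\kg_0)$.

\item[{\rm (E1)}] If $\pg_i\neq 0$, then $2\sum_{l:\,i\in S_l}\theta_{il}\cas_{i,l}=(z_i-1)I$.

\item[{\rm (E2)}] If $l\geq 1$ and $S_l=\{i,j\}$, $i\neq j$, then $z_i-1=\theta_{il}\big(\tfrac{z_i}{z_j}+2a_{il}-1\big)$.

\item[{\rm (E3)}] If $l\geq 1$ and $|S_l|\geq 3$, then $z_i=1+2\big(\sum_{j\in S_l}\tfrac{1}{a_{jl}}\big)^{-1}$ for all $i\in S_l$.
\end{enumerate}
The equation in {\rm (E2)} is symmetric in $i,j$, as it is equivalent to
\begin{equation}\label{sym}
\frac{z_i}{a_{il}}\Big(1-\frac{1}{z_j}\Big)+\frac{z_j}{a_{jl}}\Big(1-\frac{1}{z_i}\Big)=2.
\end{equation}
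\end{proposition}

\begin{proof}
The subalgebras $\hat\kg_l:=\bigoplus_i\pi_i(\kg_l)$ are mutually orthogonal and $\beta$-invariant. If $\qg_l$ is the orthogonal complement of $\kg_l$ in $\hat\kg_l$, then both operators in \eqref{ric} preserve each summand of
$$
\pg=\pg_1\oplus\dots\oplus\pg_s\oplus\qg_0\oplus\dots\oplus\qg_t.
$$
On $\pg_i$, the equation $\Ricci(g_b)=\unc I$ reads $2\cas_\pg=(1-\tfrac{1}{z_i})I$. It implies that
\begin{equation}\label{zi}
z_i>1 \qquad\mbox{whenever}\quad \pg_i\neq 0 \ \mbox{ and }\ \pi_i(\kg)\neq 0.
\end{equation}
This applies to every $i\in S_0$, so $\beta<I$ on $\hat\kg_0$. Since $\cas_\pg$ vanishes on $\qg_0$, the equation forces $\qg_0=0$, which is (E0). Under (E0) we have $\cas_\pg|_{\pg_i}=\tfrac{1}{z_i}\sum_l\theta_{il}\cas_{i,l}$, so the equation on $\pg_i$ is (E1).

Let $l\geq 1$. The map $e_i\otimes Z\mapsto\sqrt{a_{il}/z_i}\,\pi_i(Z)$ is an equivariant isometry from $\RR^{S_l}\otimes(\kg_l,-\kil_{\kg_l})$ onto $\hat\kg_l$. It takes $v\otimes\kg_l$ to $\kg_l$, where $v$ is the unit vector with coordinates $\sqrt{\theta_{il}}$. As $\cas_\pg=\tfrac{1}{w_l}I$ on $\qg_l$, the equation on $\qg_l$ says that
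$$
Dv^\perp\subset\RR v, \qquad\mbox{where}\quad D:=\operatorname{diag}\left(\tfrac{2}{w_l}+\tfrac{1}{z_i}-1\right)_{i\in S_l}.
$$
This is void if $|S_l|=1$. If $S_l=\{i,j\}$, it becomes
$$
\tfrac{2}{w_l}+\tfrac{\theta_{jl}}{z_i}+\tfrac{\theta_{il}}{z_j}=1.
$$
Multiplying by $z_i$ gives (E2), and multiplying by $w_l$ gives \eqref{sym}.

If $|S_l|\geq 3$, the condition implies that $D$ has rank at most $2$, so one of its diagonal entries vanishes. No coordinate of $v$ is zero, hence $Dv^\perp=0$. No coordinate vanishes identically on $v^\perp$, hence $D=0$. Finally, $D=0$ is equivalent to (E3).
\end{proof}

\begin{remark}\label{center}
If $\ggo$ were allowed to have a center $\ggo_0$, then \eqref{ric} would hold with $\beta|_{\ggo_0}=0$. After adding $\ggo_0$ to $\hat\kg_0$, the proof of (E0) gives $\ggo_0\subset\kg$, that is, $\ggo_0=0$. So $G$ is necessarily semisimple if the Einstein constant is positive.
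\end{remark}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $z$ and $z'$ be two solutions of (E0)--(E3). We first show that $z_i=z_i'$ whenever $\pg_i\neq 0$. If $\pi_i(\kg)=0$, both numbers equal $1$. Otherwise $z_i,z_i'>1$ by \eqref{zi}, and the trace of (E1) gives
\begin{equation}\label{trE1}
\sum_{l:\,i\in S_l}\frac{2\theta_{il}}{z_i-1}\tr\cas_{i,l}=\dim\pg_i=\sum_{l:\,i\in S_l}\frac{2\theta'_{il}}{z'_i-1}\tr\cas_{i,l}.
\end{equation}
Consider $l\geq1$ with $S_l=\{i,j\}$, $j\ne i$, and put $u:=z_i/z_j$, $u':=z_i'/z_j'$. Condition (E2) reads
$$
z_i-1=\frac{ua_{jl}}{ua_{jl}+a_{il}}\,(u+2a_{il}-1).
$$
Both factors are strictly increasing in $u$, and they are positive at $u$ and at $u'$. Therefore
\begin{equation}\label{sign}
z_i'-z_i \ \mbox{ and }\ u'-u \ \mbox{ have the same sign.}
\end{equation}
Suppose that $z_i'>z_i$. We claim that $(z_i'-1)/\theta_{il}'>(z_i-1)/\theta_{il}$ for every $l$ with $i\in S_l$. If $l=0$ or $|S_l|=1$, then $\theta_{il}=\theta_{il}'=1$. If $l\geq 1$ and $|S_l|=2$, the two quotients are $u'+2a_{il}-1$ and $u+2a_{il}-1$, and \eqref{sign} applies. The case $l\geq 1$, $|S_l|\geq 3$ does not occur, by (E3). The claim contradicts \eqref{trE1}, so $z_i=z_i'$ by symmetry.

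Now let $\pg_j=0$. Then $\ggo_j=\pi_j(\kg_l)$ for some $l\geq 1$, and $|S_l|\geq 2$ by almost-effectiveness. If $|S_l|\geq 3$, then $z_j=z_j'$ by (E3). If $S_l=\{i,j\}$ and $\pg_i\neq 0$, then $z_j=z_j'$ by \eqref{sign}. If $S_l=\{i,j\}$ and $\pg_i=0$, then $M$ locally splits off the irreducible symmetric space $K_l\times K_l/\Delta K_l$. In that case $z_i,z_j$ only affect the metric of this factor, which is determined by its Einstein constant.
\end{proof}

\section{The level of a piece}\label{level-sec}

In this section, $\hg$ is a compact simple Lie algebra and $\kg=\kg_1\oplus\dots\oplus\kg_t$ is a nonzero proper semisimple subalgebra, with Killing constants $a_1,\dots,a_t$ and orthogonal complement $\pg$.

\subsection{Definition and first properties}

\begin{definition}
The pair $(\hg,\kg)$ has {\it level} $\ep\in\RR$ if $a_l+\ep>0$ for all $l$ and
\begin{equation}\label{lev}
\sum_{l=1}^t\frac{a_l}{a_l+\ep}\,\Omega_l=I \qquad\mbox{on }\pg.
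\end{equation}
\end{definition}

Equation \eqref{lev} is the criterion of \cite{AP} for a conformal embedding at level $\ep h^\vee(\hg)$. Maximal conformal embeddings are classified in \cite{AKMPP1,AKMPP2}. We also need non-maximal subalgebras and the value $\ep=0$, so we argue directly.

\begin{example}\label{levels}
If $\kil_\kg=a\kil_\hg|_\kg$ and the Casimir operator of $\kg$ on $\pg$ relative to $-\kil_\hg$ is $\kappa I$, then the level is $\kappa-a$. Since $\kappa=\unm$ for symmetric pairs,
$$
(\sug(2k),\spg(k)):\ \ep=-\tfrac{1}{2k}, \qquad (\sog(N),\sog(N-1)):\ \ep=\tfrac{1}{N-2}-\unm.
$$
For $r=k_1+\dots+k_t$ and $N=N_1+\dots+N_m$, with $t,m\geq 2$ and $N_j\geq 3$, we have
$$
\big(\spg(r),\textstyle\bigoplus\spg(k_l)\big):\ \ep=-\tfrac{1}{2(r+1)}, \qquad \big(\sog(N),\textstyle\bigoplus\sog(N_j)\big):\ \ep=\tfrac{1}{N-2}.
$$
Indeed, the Killing constants are $\tfrac{k_l+1}{r+1}$ and $\tfrac{N_j-2}{N-2}$, $\pg^\CC$ is a sum of tensor products of two defining representations, and each of the two contributes $\unm$ to \eqref{lev}.
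\end{example}

\begin{lemma}\label{props}
Assume that $(\hg,\kg)$ has level $\ep$, and let $\kg\subset\mg\subsetneq\hg$ be a subalgebra.
\begin{enumerate}[{\rm (i)}]
\item The centralizer of $\kg$ in $\hg$ is zero. In particular, $\mg$ is semisimple.

\item If $\ep\neq 0$, then each $\kg_l$ is contained in a single simple ideal of $\mg$.

\item Let $\mg_j$ be the simple ideals of $\mg$ and $b_j$ their Killing constants in $\hg$. Then $\ep$ is the only solution in $(-\min b_j,\infty)$ of
\begin{equation}\label{cc}
\sum_j\frac{1+\ep}{b_j+\ep}\dim\mg_j=\dim\hg.
\end{equation}
In particular, if $(\hg,\mg)$ has a level, then it equals $\ep$.

\item $\ep\leq 1/h^\vee(\hg)$.
\end{enumerate}
\end{lemma}

\begin{remark}
In the language of conformal embeddings, \eqref{cc} is the equality of central charges.
\end{remark}

\begin{proof}
Part (i) holds since $\pg$ has no trivial summand, by \eqref{lev}. If $\kg_l$ projects nontrivially to two simple ideals of $\mg$, then $\pg$ contains a copy of the $\kg$-module $\kg_l$. On it, \eqref{lev} gives $\ep=0$. This proves (ii).

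For (iii), suppose first that $\ep\neq 0$. Let $\ngo$ be either $\hg$ or one of the $\mg_j$'s, with Killing constant $b$. The orthogonal complement of $\kg\cap\ngo$ in $\ngo$ lies in $\pg$. By \eqref{trace}, the trace of \eqref{lev} on it gives
$$
\dim\ngo-\sum_{\kg_l\subset\ngo}d_l=\sum_{\kg_l\subset\ngo}d_l\frac{b-a_l}{a_l+\ep}, \qquad\mbox{i.e.,}\qquad \dim\ngo=(b+\ep)\sum_{\kg_l\subset\ngo}\frac{d_l}{a_l+\ep}.
$$
Thus $b_j+\ep>0$, and \eqref{cc} follows by summing over $j$. If $\ep=0$, then $\Omega=I$ on all of $\hg$. Take a $(-\kil_\kg)$-orthonormal basis $\{Z_\alpha\}$ of $\kg$, with components $Z_\alpha^j\in\mg_j$. Then
$$
\sum_j\frac{\dim\mg_j}{b_j}=\sum_j\frac{\tr\Omega|_{\mg_j}}{b_j}=-\sum_{j,\alpha}\kil_\hg(Z^j_\alpha,Z^j_\alpha)=\tr\Omega|_\hg=\dim\hg.
$$
The solution is unique because $b_j<1$, so that the left-hand side of \eqref{cc} is strictly decreasing in $\ep$.

For (iv) we use the coset construction (see \cite{GKO} or \cite[Chapter 12]{K}). The basic representation of the affine algebra of $\hg$ is unitary and has level one. On it, the differences $L_m:=L_m^\hg-L_m^\kg$ of the Sugawara operators satisfy $[L_1,L_{-1}]=2L_0$ and $L_1^*=L_{-1}$. Let $v_0$ be the vacuum vector and $x:=X(-1)v_0$, with $X\in\pg^\CC$. Then $L_1^\hg x=0$ and $L_0^\hg x=x$. Moreover, $Z(m)x=0$ for all $Z\in\kg$ and $m>0$. Hence $L_1^\kg x=0$, and $L_0^\kg$ acts on these vectors as
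$$
\sum_l\frac{h^\vee(\kg_l)}{\iota_l+h^\vee(\kg_l)}\,\Omega_l=\sum_l\frac{a_l}{a_l+1/h^\vee(\hg)}\,\Omega_l,
$$
where $\iota_l$ is the Dynkin index of $\kg_l$. Since $2\langle L_0x,x\rangle=|L_{-1}x|^2\geq 0$, this operator is $\leq I$ on $\pg$. Comparison with \eqref{lev} gives (iv).
\end{proof}

When $\hg$ is classical, $V$ denotes its complex defining representation. By Lemma \ref{props}(i), $V$ is $\kg$-irreducible if $\hg=\sug(N)$. If $\hg=\sog(N)$ or $\spg(N)$, then $V=\bigoplus V_j$ is a sum of pairwise inequivalent irreducible $\kg$-modules, which are all orthogonal or all symplectic, respectively. For $\hg=\sog(N)$ we may assume that $N\geq 7$.

\subsection{Non-positive levels}

\begin{proposition}\label{neg}
If $(\hg,\kg)$ has level $\ep\leq 0$, then $-\unm<\ep<0$. If in addition $\ep>-\unc$, then $(\hg,\kg)$ is one of the following:
\begin{enumerate}[{\rm (a)}]
\item $(\sug(2r),\spg(r))$, where $r\geq 3$ and $\ep=-\tfrac{1}{2r}$.
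\item $(\spg(r),\spg(k_1)\oplus\dots\oplus\spg(k_t))$, where $t\geq 2$, $r=\sum k_l$ and $\ep=-\tfrac{1}{2(r+1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{lev}, $\Omega\leq I$ on $\hg$. For classical $\hg$ we combine this with \eqref{mean}, Lemma \ref{small} and Example \ref{levels}.

If $\hg=\sug(N)$, the mean eigenvalue of $\Omega$ on $\hg$ is $2c(V)\tfrac{N^2}{N^2-1}$. So $c(V)<\unm$, which gives $\kg=\spg(r)$, $N=2r\geq 4$ and $\ep=-\tfrac{1}{2r}$.

If $\hg=\spg(r)$, then $S^2V_j\subset\hg^\CC$ gives $c(V_j)<\unm$. The $V_j$'s are therefore the defining representations of different ideals $\spg(k_j)$, and we obtain (b).

If $\hg=\sog(N)$, every nontrivial $V_j$ has $c(V_j)\geq\unm$. Suppose that $V_1$ and $V_2$ are nontrivial. Since $V_1\otimes V_2\subset\pg^\CC$, we get $c(V_1)=c(V_2)=\unm$, so these are the $7$-dimensional representations of two ideals of type $\Gg_2$. Then $\pg^\CC$ also contains $V_1\subset\Lambda^2V_1$, and \eqref{lev} cannot hold on both $V_1$ and $V_1\otimes V_2$. Hence either $V=V_1\oplus\CC$ or $V$ is irreducible. In the first case $\kg\subset\sog(N-1)$, so $\ep=\tfrac{1}{N-2}-\unm\in(-\unm,-\tfrac{3}{10}]$ by Lemma \ref{props}(iii). In the second, $c(V)\leq\tfrac{N-1}{2(N-2)}\leq\tfrac35$. This leaves $\Gg_2\subset\sog(7)$ and $\mathfrak{spin}(7)\subset\sog(8)$, with Killing constants $\tfrac45$ and $\tfrac56$, for which \eqref{cc} gives $\ep=-\tfrac25$ and $\ep=-\tfrac13$.

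If $\hg$ is exceptional, let $\mg\supset\kg$ be a maximal subalgebra. It is semisimple, say with Dynkin indices $\iota_j$. As $\ep\leq 0$, \eqref{cc} gives $\sum\dim\mg_j/b_j\leq\dim\hg$, that is,
\begin{equation}\label{sig}
\sigma(\mg):=\sum_j\frac{\iota_j\dim\mg_j}{h^\vee(\mg_j)}\ \leq\ \frac{\dim\hg}{h^\vee(\hg)}=:\sigma(\hg).
\end{equation}
Since $\dim\mg_j/h^\vee(\mg_j)\geq\tfrac32$ and $\sigma(\hg)<9$, all the indices are at most $5$. The semisimple maximal subalgebras with this property, taken from \cite{BdS,D}, are listed in Table \ref{exc}. Only $A_2\subset\Gg_2$, $B_4\subset\Fg_4$ and $\Fg_4\subset\Eg_6$ satisfy \eqref{sig}. Their Killing constants are $\tfrac34,\tfrac79,\tfrac34$, so \eqref{cc} gives $\ep=-\tfrac{5}{12},-\tfrac{5}{18},-\unc$, respectively.
\end{proof}

\begin{table}[ht]
{\small
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|l|l}
\hg & \sigma(\hg) & \mg & \sigma(\mg) \\ \hline\hline
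\Gg_2 & \frac72 & A_2,\ A_1A_1^{(3)} & \frac83,\ 6 \\ \hline
\Fg_4 & \frac{52}{9} & B_4,\ C_3A_1,\ A_2A_2^{(2)} & \frac{36}{7},\ \frac{27}{4},\ 8 \\ \hline
\Eg_6 & \frac{13}{2} & \Fg_4,\ C_4,\ A_5A_1,\ A_2A_2A_2,\ \Gg_2A_2^{(2)},\ \Gg_2^{(3)} & \frac{52}{9},\ \frac{36}{5},\ \frac{22}{3},\ 8,\ \frac{53}{6},\ \frac{21}{2} \\ \hline
\Eg_7 & \frac{133}{18} & A_7,\ D_6A_1,\ A_5A_2,\ \Gg_2C_3,\ \Fg_4A_1^{(3)} & \frac{63}{8},\ \frac{81}{10},\ \frac{17}{2},\ \frac{35}{4},\ \frac{185}{18} \\ \hline
\Eg_8 & \frac{124}{15} & D_8,\ A_8,\ \Eg_7A_1,\ \Eg_6A_2,\ \Gg_2\Fg_4,\ A_4A_4 & \frac{60}{7},\ \frac{80}{9},\ \frac{80}{9},\ \frac{55}{6},\ \frac{167}{18},\ \frac{48}{5} \\ \hline\hline
\end{array}
$$}
\caption{Semisimple maximal subalgebras with all Dynkin indices $\leq 5$. Indices other than $1$ are shown in parentheses.}\label{exc}
\end{table}

\subsection{Positive levels}
We now find the pieces that can be paired with those in Proposition \ref{neg}.

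\begin{proposition}\label{pos}
Let $\kg\simeq\spg(k_1)\oplus\dots\oplus\spg(k_t)$ and $r:=\sum k_l$. Assume that $(\hg,\kg)$ has level $\ep$, where either
\begin{enumerate}[{\rm (a)}]
\item $t=1$, $r\geq 3$ and $\ep=\tfrac{1}{2r-2}$, or
\item $t\geq 2$, $\ep=\tfrac{1}{2r}$ and $a_l=f(k_l)$ for a strictly decreasing function $f$.
\end{enumerate}
Then $(\hg,\kg)$ is $(\sug(4),\sog(4))$ or $(\sog(10),\sog(5)\oplus\sog(5))$. In particular, {\rm (a)} never occurs.
\end{proposition}

\begin{proof}
By Lemma \ref{props}(iv), $h^\vee(\hg)\leq 2r$, and $h^\vee(\hg)\leq 2r-2$ in case (a). We denote by $[2],[3]$ the irreducible representations of $\spg(1)$ of these dimensions, and by $[4],[5]$ those of $\spg(2)$. Recall that for $k\geq 2$, a nontrivial irreducible representation of $\spg(k)$ other than $\CC^{2k}$ has dimension at least $(k-1)(2k+1)$.

\smallskip\noindent{\it Case $\hg$ exceptional.} Here $h^\vee(\hg)\geq 2\rank\hg$, with equality only for $\Gg_2$ and $\Eg_6$. So we are in case (b) and $\kg$ has maximal rank in one of these two. In $\Gg_2$, the two ideals $\spg(1)$ have different Killing constants $\unm$ and $\tfrac16$, contrary to (b). In $\Eg_6$, which is simply laced, we would have $\kg\simeq\spg(1)^6$, but $\Eg_6$ has at most four mutually orthogonal roots.

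\smallskip\noindent{\it Case $\hg=\sug(N)$.} Since $V$ is irreducible and faithful, $\prod 2k_l\leq N=h^\vee(\hg)$. This excludes (a). In case (b), $N\leq\sum 2k_l$ forces $V=[2]\otimes[2]$, which gives $(\sug(4),\sog(4))$.

\smallskip\noindent{\it Case $\hg=\spg(N)$.} Here $\dim V\leq 4r-2$. If $V$ were reducible, then $\kg$ would lie in some $\spg(N_1)\oplus\spg(N_2)$, and $\ep<0$ by Lemma \ref{props}(iii). So $V$ is irreducible. Case (a) is excluded since $\kg\neq\hg$ and $(r-1)(2r+1)>4r-2$. In case (b), $V$ is a tensor product of $t$ factors of dimensions $N_l\geq 2k_l$, and
$$
\textstyle\prod N_l\leq 4r-2<2\sum N_l.
$$
For $t\geq 3$, the inequality $\prod N_l<2\sum N_l$ leaves the dimensions $(2,2,2)$ and $(2,2,3)$, and the latter violates $\prod N_l\leq 4r-2=10$. For $t=2$, one factor is orthogonal, say $N_2\geq 2k_2+1$. Then $N_1N_2\leq 4r-2\leq 2N_1+2N_2-4$, which forces $N_1=2$ and $N_2=2k_2+1$. Thus $V$ is one of
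$$
[2]\otimes[2]\otimes[2], \qquad [2]\otimes[3], \qquad [2]\otimes[5],
$$
with Killing constants $(\tfrac1{10},\tfrac1{10},\tfrac1{10})$, $(\tfrac16,\tfrac1{16})$ and $(\tfrac1{15},\tfrac18)$. For the first one, \eqref{cc} with $\mg=\kg$ gives $\ep=\tfrac15\neq\tfrac{1}{2r}$. The other two violate the condition $a_l=f(k_l)$.

\smallskip\noindent{\it Case $\hg=\sog(N)$, $N\geq 7$.} Here $N\leq 2r+2$. Let $r_j$ be the rank of the image of $\kg$ in $\sog(V_j)$, and set $\delta_j:=\dim V_j-2r_j\geq 0$. By Lemma \ref{props}(ii), applied to the sum of these images, no $\kg_l$ acts nontrivially on two summands. Hence $\sum\delta_j=N-2r\leq 2$.

If $V_j$ is a tensor product of at least two nontrivial factors, then their dimensions satisfy $\prod N_l\leq\sum N_l+2$, so they are $(2,2)$, $(2,3)$, $(2,4)$ or $(2,2,2)$. The second and the fourth give symplectic representations. The possible nontrivial summands are therefore the following:
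$$
\begin{array}{c|cccc}
V_j & [3] & [5] & [2]\otimes[2] & [2]\otimes[4] \\ \hline
\delta_j & 1 & 1 & 0 & 2 \\
(N-2)a_l & 1 & 3 & 2,\,2 & 1,\,3
\end{array}
$$
This excludes (a). In case (b), the condition $a_l=f(k_l)$ excludes $[2]\otimes[4]$ and forces all nontrivial summands to be of the same kind. Each is then the vector representation of an ideal $\sog(p)$ of $\kg$, for a fixed $p\in\{3,4,5\}$. Since $N\geq 7$ and at most one summand is trivial, there are two nontrivial ones, $V_1$ and $V_2$. Evaluating \eqref{lev} on $V_1\otimes V_2$ gives $\ep=\tfrac{1}{N-2}$, so $\sum\delta_j=2$. Hence $p\neq 4$ and $V=V_1\oplus V_2$. As $N\geq 7$, we conclude that $p=5$ and $N=10$.
\end{proof}

\section{Aligned homogeneous spaces}\label{al-sec}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\Ricci(g_b)=\unc I$. Since every $\pi_i$ is injective on $\kg$ and $s\geq 2$, (E0) gives $\kg_0=0$, and $S_l=\{1,\dots,s\}$ for all $l\geq 1$. If all the $\pg_i$'s vanish, then $M$ is as in (i). The metric is a multiple of the standard one, by (E3) if $s\geq 3$ and by isotropy irreducibility if $s=2$. We assume from now on that some $\pg_i$ is nonzero.

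If $s\geq 3$, then (E3) gives $z_i-1=2\theta_{il}a_{il}$ for all $i,l$. By (E1), any piece with $\pg_i\neq 0$ has level $0$, which contradicts Proposition \ref{neg}.

Thus $s=2$. Define $\ep_1,\ep_2$ by $1+2\ep_1=z_1/z_2$ and $1+2\ep_2=z_2/z_1$. Condition (E2) becomes
$$
z_i-1=2\theta_{il}(a_{il}+\ep_i), \qquad i=1,2, \quad l=1,\dots,t.
$$
By \eqref{zi} and (E1), the $i$th piece has level $\ep_i$ whenever $\pg_i\neq 0$.

If one of the $\pg_i$'s vanishes, say $\pg_2$, then $\kg\simeq\ggo_2$ is simple. By (E1), $\cas_{1,1}=\kappa I$ for some $\kappa$, so $\ep_1=\kappa-a_{11}$. In view of \eqref{ric}, this is case (ii).

If $\pg_1,\pg_2\neq 0$, we order the factors so that $z_1\geq z_2$. Since $\theta_{il}<1$, it follows from \eqref{half}, \eqref{zi} and (E1) that $1<z_i<2$. Hence $-\unc<\ep_2\leq 0$, and the second piece is as in (a) or (b) of Proposition \ref{neg}. The identity $(1+2\ep_1)(1+2\ep_2)=1$ gives $\ep_1=\tfrac{1}{2r-2}$ or $\ep_1=\tfrac{1}{2r}$, respectively. In case (b) we have $a_{2l}=\tfrac{k_l+1}{r+1}$. The coefficients of $1/a_{1l}$ and $1/a_{2l}$ in \eqref{sym} are positive and independent of $l$, so $a_{1l}$ is a strictly decreasing function of $k_l$. Proposition \ref{pos} now shows that the pieces are those in (iii) or (iv), with $z_1/z_2=1+\tfrac1r=\tfrac32$ or $\tfrac54$. The pieces determine $(\ggo,\kg)$, because every automorphism of $\spg(k)^2$ extends to $\spg(2k)$.

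Conversely, the metrics in (i) are Einstein by \eqref{ric}. In (ii), the number $1+2\kappa-2a$ is positive by Proposition \ref{neg}. Scaling $g_b$ so that $z_1=1+2\kappa\theta_{11}$ solves both (E1) and (E2). In (iii) and (iv) the pieces are symmetric, so $\sum_l\cas_{i,l}=\unm I$. After scaling, we have for $l=1,2$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & (a_{1l},a_{2l}) & (z_1,z_2) & (\theta_{1l},\theta_{2l}) \\ \hline
M^{19} & (\frac14,\frac23) & (\frac95,\frac65) & (\frac45,\frac15) \\
M^{61} & (\frac38,\frac35) & (\frac53,\frac43) & (\frac23,\frac13)
\end{array}
$$
In both rows $z_i-1=\theta_{il}$ and $\tfrac{z_1}{z_2}+2a_{1l}-1=1$, so (E1) and (E2) hold.
\end{proof}

\begin{remark}\label{gap}
In the notation of \cite{LW}, the space $M^{19}$ has $c_1=\tfrac{11}{8}$, $c_2=\tfrac{11}{3}$ and $\lambda_l=\tfrac{2}{11}$. For $g_b=(3,2)$, the formulas in \cite[Section 3.3]{LW} give the Ricci eigenvalues
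$$
\tfrac1{15}+\tfrac1{12}, \qquad \tfrac1{40}+\tfrac18, \qquad \tfrac1{30}+\tfrac7{60},
$$
all equal to $\tfrac3{20}$. Thus one of the two diagonal Einstein metrics found on $M^{19}$ in \cite[Section 6.2]{LW} is normal. For aligned spaces with $s=2$, the condition $\prod_i(1+2\kappa_i-2a_i)=1$ is already derived in \cite[Section 3.2]{LW}. However, the list of pieces with $a\geq\kappa$ used there omits $\Spe(2k)/\Spe(k)^2$, among others, and the condition does not apply when exactly one $\pg_i$ vanishes.
\end{remark}

The injectivity hypothesis cannot be dropped from Theorem \ref{main}, even for $s=2$.

\begin{example}
For $q\geq 1$, consider
$$
M=\SO(7q-2)\times\SO(15q-7)\big/\SO(q)\times\Delta\SO(6q-2)\times\SO(9q-5),
$$
whose pieces are two real Grassmannians. The non-standard normal metric
$$
g_b=\left(\tfrac{38q-23}{28q-16},\tfrac{38q-23}{20q-12}\right)
$$
is Einstein. Indeed, on $\sog(6q-2)$ we have $(a_{1l},a_{2l})=(\tfrac{6q-4}{7q-4},\tfrac{6q-4}{15q-9})$ and $(\theta_{1l},\theta_{2l})=(\unc,\tfrac34)$. The Casimir constant of $\sog(p)$ on $\RR^p\otimes\RR^{N-p}$ relative to $-\kil_{\sog(N)}$ is $\tfrac{p-1}{2(N-2)}$. So (E1) consists of the identities
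$$
z_1-1=\tfrac{1}{7q-4}\left(\tfrac{6q-3}{4}+q-1\right), \qquad z_2-1=\tfrac{1}{15q-9}\left(\tfrac{3(6q-3)}{4}+9q-6\right),
$$
and (E2) holds since $\tfrac{z_1}{z_2}+2a_{1l}-1=\tfrac{10q-7}{7q-4}=4(z_1-1)$.
\end{example}

\section{Homogeneous spaces attached to graphs}\label{graph-sec}

\subsection{The construction}
Let $\lgo$ be a compact simple Lie algebra. For $i=1,2$, let $\lgo^{m_i}\subsetneq\hg_i$ be a subalgebra of a compact simple Lie algebra. We assume that all its ideals have the same Killing constant $a_i$ and that the pair has level $\ep_i$.

Let $\Gamma$ be a finite connected bipartite graph, with multiple edges allowed, whose vertices of type $i$ have degree $m_i$. We take a copy of $\hg_i$ for each vertex of type $i$, and call $\ggo_\Gamma$ the direct sum of all these copies. At each vertex, we match the incident edges with the $m_i$ copies of $\lgo$. Each edge then determines a diagonal copy of $\lgo$ in the sum of the algebras at its two ends. Let $\kg_\Gamma$ be the sum of these diagonals and $M_\Gamma=G_\Gamma/K_\Gamma$ the corresponding simply connected space.

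\begin{proposition}\label{glue}
If $(1+2\ep_1)(1+2\ep_2)=1$, then $M_\Gamma$ admits a normal Einstein metric for every $\Gamma$. It has the same coefficient $z_i$ at all the vertices of type $i$, and $z_1/z_2=1+2\ep_1$.
\end{proposition}

\begin{proof}
The prescribed ratio is positive by Proposition \ref{neg}. It determines the weights $\theta_1,\theta_2$ at the two ends of an edge, which are the same for all edges. We scale so that $z_1-1=2\theta_1(a_1+\ep_1)$. Then (E2) holds on every edge, and its symmetry gives $z_2-1=2\theta_2(a_2+\ep_2)$. With these two identities, (E1) is precisely \eqref{lev}. Conditions (E0) and (E3) are void.
\end{proof}

\begin{example}\label{osp}
By Example \ref{levels}, the hypothesis holds for
$$
\big(\sog(pm),\sog(p)^m\big) \quad\mbox{and}\quad \big(\spg(km'),\spg(k)^{m'}\big), \qquad m,m'\geq 2, \quad pm=2km'+2,
$$
where $(p,k)$ is $(3,1)$, $(4,1)$ or $(5,2)$ and $\lgo=\spg(k)$. The spaces $M^{19}$ and $M^{61}$ correspond to $m=m'=2$ and the graph with two vertices and two edges.
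\end{example}

\subsection{Counting}
To distinguish the spaces $M_\Gamma$, we use two known facts on a compact, simply connected normal homogeneous space $M=G/K$ with $G$ semisimple.
\begin{enumerate}[{\small $\bullet$}]
\item $M$ is de Rham irreducible unless $(\ggo,\kg)$ is the direct sum of two pairs (see \cite[Chapter X, Section 5]{KN}).
\item If $M$ is irreducible and is not a sphere, then its connected isometry group is an almost direct product of $G$ and a group of dimension $\dim N_G(K)/K$ (Olmos and Reggiani \cite{OR}, Reggiani \cite{R}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{count}]
{\it Lower bound.} We use the pairs $(\sog(8),\sog(4)^2)$ and $(\spg(3),\spg(1)^3)$ from Example \ref{osp}. Here $\lgo=\spg(1)$, $(m_1,m_2)=(4,3)$ and $z_1/z_2=\tfrac43$. A graph $\Gamma$ with $12k$ edges has $3k$ vertices of type $1$ and $4k$ of type $2$, so
$$
\dim M_\Gamma=28\cdot 3k+21\cdot 4k-3\cdot 12k=132k.
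$$
The manifold $M_\Gamma$ is irreducible because $\Gamma$ is connected. It is not a sphere, since $\pi_4(M_\Gamma)$ maps onto the kernel of $\pi_3(K_\Gamma)=\ZZ^{12k}\to\pi_3(G_\Gamma)=\ZZ^{7k}$. Its isotropy representation has no trivial summand, so its full isometry algebra is $\ggo_\Gamma$. The homothety class of $M_\Gamma$ therefore determines the pair $(\ggo_\Gamma,\kg_\Gamma)$. This pair determines $\Gamma$, whose vertices and edges are the simple ideals of $\ggo_\Gamma$ and $\kg_\Gamma$.

If $M_\Gamma$ were homothetic to a standard space $G'/K'$, then $\ggo'$ would be a transitive ideal of $\ggo_\Gamma$, by the second fact above. Since all the $\pg_i$'s are nonzero, $\ggo'=\ggo_\Gamma$ and $z_1=z_2$, a contradiction.

It remains to count graphs. Fix a bipartite tree $T$ on the $7k$ vertices as follows: take an alternating path through $3k$ vertices of each type, and attach the other $k$ vertices of type $2$ to distinct vertices of type $1$. To reach the required degrees, $5k+1$ half-edges must be added on each side. They can be paired in $(5k+1)!$ ways, each giving a connected graph. A given graph on this vertex set arises from at most $(4!)^{7k}$ pairings. A given isomorphism class contains at most $7k\cdot 4^{7k}$ graphs which contain $T$, as this number bounds the embeddings of $T$ in a graph with $7k$ vertices and degrees $\leq 4$. So there are at least
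$$
\frac{(5k+1)!}{7k\cdot 96^{7k}}
$$
isomorphism classes. Taking $k=\lfloor n/132\rfloor$ gives the lower bound.

\smallskip\noindent{\it Upper bound.} By Remark \ref{center} and Theorem \ref{uniq}, it suffices to count the pairs $(\ggo,\kg)$ that occur, with $\ggo$ semisimple. A maximal torus of $G$ acts almost-effectively on $M$, so it has an orbit of its own dimension. Hence $\rank\ggo\leq n$.

If $\kg\neq 0$, irreducibility gives $\pi_i(\kg)\neq 0$ for all $i$. By (E0), (E1) and \eqref{zi}, $\pg$ then has no trivial summand. Thus $\kg_0$ is a maximal abelian subalgebra of the centralizer of $\kg':=[\kg,\kg]$, and $\kg$ is determined by $\kg'$ up to conjugacy.

There are at most $C_1^n$ choices for the abstract semisimple algebras $\ggo$ and $\kg'$, where $C_1$ is a constant. We count the homomorphisms $\kg'\to\ggo_i$ up to automorphisms of $\ggo_i$. If $\ggo_i$ is exceptional, there are at most $(n+1)^8$ possible kernels, and a bounded number of homomorphisms for each kernel (see \cite{D}). If $\ggo_i$ is classical, the homomorphism is determined by a representation of $\kg'$ of dimension $N\leq 3\rank\ggo_i$. An irreducible representation with highest weight $\sum m_\alpha\omega_\alpha$ has dimension $>\sum m_\alpha$, so at most $(n+1)^e$ of them have dimension $e$. There are therefore at most $2^N(n+1)^N$ representations of dimension $N$. Multiplying over $i$ and using $\sum\rank\ggo_i\leq n$, we obtain $E(n)\leq n^{Cn}$.
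\end{proof}

\begin{thebibliography}{AKMPP2}

\bibitem[AKMPP1]{AKMPP1} {\sc D. Adamovi\'c, V.G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se}, Finite vs infinite decompositions in conformal embeddings, {\it Comm. Math. Phys.} {\bf 348} (2016), 445--473.

\bibitem[AKMPP2]{AKMPP2} {\sc D. Adamovi\'c, V.G. Kac, P. M\"oseneder Frajria, P. Papi, O. Per\v se}, On the classification of non-equal rank affine conformal embeddings and applications, {\it Selecta Math.} {\bf 24} (2018), 2455--2498.

\bibitem[AP]{AP} {\sc D. Adamovi\'c, O. Per\v se}, Some general results on conformal embeddings of affine vertex operator algebras, {\it Algebr. Represent. Theory} {\bf 16} (2013), 51--64.

\bibitem[BdS]{BdS} {\sc A. Borel, J. de Siebenthal}, Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos, {\it Comment. Math. Helv.} {\bf 23} (1949), 200--221.

\bibitem[DZ]{DZ} {\sc J. D'Atri, W. Ziller}, Naturally reductive metrics and Einstein metrics on compact Lie groups, {\it Mem. Amer. Math. Soc.} {\bf 215} (1979).

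\bibitem[D]{D} {\sc E.B. Dynkin}, Semisimple subalgebras of semisimple Lie algebras, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 6} (1957), 111--244.

\bibitem[GKO]{GKO} {\sc P. Goddard, A. Kent, D. Olive}, Unitary representations of the Virasoro and super-Virasoro algebras, {\it Comm. Math. Phys.} {\bf 103} (1986), 105--119.

\bibitem[GL]{GL} {\sc V. Guti\'errez, J. Lauret}, Stability of standard Einstein metrics on homogeneous spaces of non-simple Lie groups, arXiv:2301.04681.

\bibitem[J]{J} {\sc G. Jensen}, Einstein metrics on principal fibre bundles, {\it J. Diff. Geom.} {\bf 8} (1973), 599--614.

\bibitem[K]{K} {\sc V.G. Kac}, Infinite dimensional Lie algebras, third edition, Cambridge Univ. Press, 1990.

\bibitem[KN]{KN} {\sc S. Kobayashi, K. Nomizu}, Foundations of differential geometry, Vol. II, Interscience, 1969.

\bibitem[LW1]{H3} {\sc J. Lauret, C. Will}, Harmonic $3$-forms on compact homogeneous spaces, {\it J. Geom. Anal.} {\bf 33} (2023), 175.

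\bibitem[LW2]{HHK} {\sc J. Lauret, C. Will}, Einstein metrics on homogeneous spaces $H\times H/\Delta K$, arXiv:2402.13407.

\bibitem[LW3]{Es2} {\sc J. Lauret, C. Will}, Einstein metrics on aligned homogeneous spaces with two factors, arXiv:2408.00456.

\bibitem[LW4]{LW} {\sc J. Lauret, C. Will}, Ricci curvature and Einstein metrics on aligned homogeneous spaces, arXiv:2410.13058.

\bibitem[NRS]{NRS} {\sc Yu.G. Nikonorov, E.D. Rodionov, V.V. Slavskii}, Geometry of homogeneous Riemannian manifolds, {\it J. Math. Sci.} {\bf 146} (2007), 6313--6390.

\bibitem[OR]{OR} {\sc C. Olmos, S. Reggiani}, The skew-torsion holonomy theorem and naturally reductive spaces, {\it J. Reine Angew. Math.} {\bf 664} (2012), 29--53.

\bibitem[R]{R} {\sc S. Reggiani}, On the affine group of a normal homogeneous manifold, {\it Ann. Global Anal. Geom.} {\bf 37} (2010), 351--359.

\bibitem[S]{S} {\sc A. Siffert}, New homogeneous Einstein metrics from detection, arXiv:2609.03593.

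\bibitem[WZ]{WZ} {\sc M.Y. Wang, W. Ziller}, On normal homogeneous Einstein manifolds, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 18} (1985), 563--633.

\end{thebibliography}
\end{document}
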